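\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Ad}{{\bf A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cores}{{\rm cor}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{On reciprocity obstructions for torsors over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a semi-global field, the reciprocity obstructions of Colliot-Th\'el\`ene, Parimala and Suresh do not account for all failures of the Hasse principle for torsors under tori. We show that they do, up to a factor $2$, once the cohomology classes are allowed to depend on indeterminates, and that they then control weak approximation as well. The torus is arbitrary, and the residue field is any field of characteristic $0$. The factor $2$ is not needed if the residue field is algebraically closed or $p$-adic, or if the splitting field has odd degree. We also show that unramified cohomology in degree $3$ detects the retract rationality of tori.

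\medskip
\noindent
Mathematics Subject Classification: 11E72, 12G05, 14G12, 14F20.

\noindent
Keywords and Phrases: Tori, semi-global fields, reciprocity laws, unramified cohomology, Hasse principle and weak approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a torsor under a torus $T$. Over a number field, Sansuc's theorem \cite{San} says that the unramified Brauer group and the reciprocity law determine which families of local points of $X$ are limits of rational points. The aim of this paper is to prove a theorem of this kind over a semi-global field $F$, the function field of a curve over $k((\pi))$, where $k$ is any field of characteristic $0$.

A substitute for the Brauer--Manin obstruction over such fields was proposed by Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS}. It uses unramified classes of all degrees, and the reciprocity laws at the closed points of the regular models of $F$. It is not sufficient for tori: see \cite{CTPS}, Example 2.6, and the multinorm equation studied by Bayer-Fluckiger and Parimala in \cite{BP}, \S 13.

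We show that this can be repaired by adjoining indeterminates. Let $X(\Ad)$ be the product of the sets $X(F_v)$ over the divisorial valuations $v$ of $F$. We denote by $X(\Ad)^{\rm rec}$ the set of families that satisfy the reciprocity laws for unramified classes depending on indeterminates $t_1,\dots,t_m$ (see Definition \ref{def}). This set is closed, and contains $X(F)$.

\medskip
\noindent
{\bf Theorem.} {\it Let $T$ be any $F$-torus, let $G$ be the Galois group of its minimal splitting field, and let $X$ be a torsor under $T$.

\smallskip
{\rm (a)} If $k$ is algebraically closed, or a finite extension of $\Q_p$, or if $G$ has odd order, then $X(F)$ is dense in $X(\Ad)^{\rm rec}$.

\smallskip
{\rm (b)} In all cases, the natural map from $X$ to the torsor $2X$ sends $X(\Ad)^{\rm rec}$ into the closure of $(2X)(F)$.

\smallskip
{\rm (c)} In all cases, only finitely many classes in $H^1(F,T)$ satisfy $X(\Ad)^{\rm rec} \neq \emptyset$, and they have order at most $2$.}

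\medskip
This is Theorem \ref{main}. Classes of degree at most $7$ suffice. Note that the group of everywhere locally trivial torsors can be infinite, see \cite{CHHKPS}.

\medskip
\noindent
{\bf Example.} If $k = {\bf C}$, then degree $3$ and one indeterminate suffice. In particular, the counterexample to the Hasse principle of \cite{BP}, \S 13, whose unramified Brauer group is trivial, is explained by such classes (see \S \ref{norms}).

\medskip
The algebraic input is a pairing of Blinstein and Merkurjev \cite{BM} with values in degree $3$, whose kernel is very small (see Proposition \ref{kernel}). It also has the following consequence, proved in \S \ref{retract}.

\medskip
\noindent
{\bf Theorem.} {\it A torsor $X$ under a torus over a field $k$ of characteristic $0$ is retract rational if and only if $H^3(E,\Q/\Z(2)) \to H^3_{\rm nr}(E(X)/E,\Q/\Z(2))$ is bijective for every field extension $E/k$.}

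\medskip
The proof of the first theorem has three steps. A family of local points has an invariant at each node of a suitable divisor, and by patching it can be approximated if these invariants vanish (\S \ref{local}). With finitely many exceptions, a nonzero invariant is detected by the double residue of a class with parameters, defined over the henselization at the node (\S \ref{detect}). Finally, at the cost of one more indeterminate and one more degree, every such local class comes from a global one (\S \ref{proofs}). This last step has no counterpart without indeterminates.

\medskip
Let us describe the earlier work. For function fields of $p$-adic curves, obstructions in degree $3$ for tori were studied by Harari and Szamuely \cite{HS}, and by Harari, Scheiderer and Szamuely \cite{HSS}. For $k$ algebraically closed, Izquierdo and Lucchini Arteche \cite{ILA} obtained a complete obstruction to the Hasse principle by combining Brauer groups with descent under quasi-trivial tori; see also Gambardella and Linh \cite{GL}. These papers concern fields of small cohomological dimension, where global duality theorems are available. For general $k$, the obstruction to patching is described by $R$-equivalence in \cite{CHHKPS}, and it is compared with the obstruction for divisorial valuations by Gille and Parimala \cite{GP}. The arguments of \S \ref{local} follow these two papers.

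\medskip
Two questions are left open. We do not know whether the factor $2$ in (b) and (c) is necessary, and we do not treat residue fields of positive characteristic.

\section{Algebraic preliminaries}\label{alg}

All schemes are $\Q$-schemes, and cohomology is \'etale unless otherwise stated. Set
$$H^n(Z) = H^n(Z,\Q/\Z(n-1)).$$
If $f$ is a unit on $Z$, the cup product with its Kummer classes is a map $H^n(Z) \to H^{n+1}(Z)$, written $\alpha \mapsto \alpha \cup (f)$. It is zero if $f$ is a $d$-th power for every $d$. A discrete valuation of a field $E$ with residue field $\kappa$ has a residue map $H^n(E) \to H^{n-1}(\kappa)$.

The group law of a torus $T$ is written additively. If $z,z'$ are points of a torsor $X$ under $T$, then $z - z'$ is a point of $T$. We write $X - X'$ and $2X$ for the torsors obtained by contracted product.

A torus with cocharacter lattice $N$ and splitting group $G$ is {\it flasque} if $H^1(H,N) = 0$ for all subgroups $H$ of $G$. We use the following results of Colliot-Th\'el\`ene and Sansuc, and of Saltman; see \cite{CTS77}, \cite{CTS87}, Theorem 2.2 and Proposition 7.4, and \cite{Sal}.

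\begin{theo}\label{flasque}
{\rm (a)} Every torus $T$ over a field fits in an exact sequence
$$1 \to S \to Q \to T \to 1$$
with $Q$ quasi-trivial and $S$ flasque, both split by the splitting field of $T$.

{\rm (b)} If $S$ is a flasque torus over a regular integral noetherian scheme $Z$, then $H^1(Z,S) \to H^1(U,S)$ is surjective when $U$ is a dense open subset or the generic point.

{\rm (c)} The torus $T$ is retract rational if and only if $Q \to T$ has a rational section, if and only if $S$ is a direct factor of a quasi-trivial torus.
\end{theo}

Given $T$, we fix a sequence as in (a), and a second one
$$1 \to S_1 \to Q_1 \to S \to 1$$
for the torus $S$. Let $N$ be the cocharacter lattice of $S_1$, and let $M = N \otimes \Q/\Z(1)$ be the torsion subsheaf of $S_1$. For a field $E$, the connecting map
$$\delta : T(E) \to H^1(E,S)$$
is surjective, and its kernel is the image of $Q(E)$. The connecting map $H^1(E,S) \to H^2(E,S_1)$ is injective.

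Let $Z$ be a scheme over which these tori are defined, and split by a finite \'etale cover. A {\it lift} of $\xi \in H^1(Z,S)$ is an element of $H^2(Z,M)$ having the same image as $\xi$ in $H^2(Z,S_1)$.

\begin{lemma}\label{lift} If $Z$ is regular, integral and noetherian, then every $\xi \in H^1(Z,S)$ has a lift. If $Z$ is the spectrum of a field, the lift is unique, and it is zero only for $\xi = 0$.
\end{lemma}

\pf The Brauer group of a regular scheme is torsion, so $H^2(Z,S_1)$ is torsion by restriction and corestriction. The Kummer sequences of $S_1$ then give a lift. Over a field $E$, the quotient $S_1(\overline E)/M$ is uniquely divisible, hence $H^2(E,M) = H^2(E,S_1)$. \qed

\section{A pairing with values in degree three}\label{pairing}

Let $Y$ be the torus whose {\it character} lattice is $N$. The multiplication by $d$ on $Y$ defines a class $\gamma_d \in H^1(Y,\Hom(N,\mu_d))$, and these classes are compatible when $d$ varies. The cup product with them gives homomorphisms
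$$\theta : H^2(Z,M) \to H^3(Z \times Y),$$
functorial in $Z$; the product is taken over the base of the tori.

The next proposition is essentially due to Blinstein and Merkurjev \cite{BM}; the kernel of their pairing is studied further in \cite{Me}. We include a proof of the form that we need.

\begin{prop}\label{kernel} Suppose that the tori are defined over a field $E$. There is a subgroup $\Phi(E)$ of $H^2(E,M)$ with the following properties.

{\rm (a)} It contains the kernel of $\theta : H^2(E,M) \to H^3(E(Y))$.

{\rm (b)} It is finite, and killed by $2$.

{\rm (c)} If $E$ is algebraically closed in an extension $E'$, then $\Phi(E')$ is the image of $\Phi(E)$.
\end{prop}

\pf We first show that $H^3(Y) \to H^3(E(Y))$ is injective. Let $J$ be its kernel. The theorems of Bloch--Ogus and Merkurjev--Suslin give an exact sequence (see \cite{CT}, \S 3)
$$0 \to H^1_{\rm Zar}(Y,{\mathcal K}_2) \otimes \Q/\Z \to J \to {\rm CH}^2(Y)_{\rm tors} \to 0.$$
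The group $H^1_{\rm Zar}(Y,{\mathcal K}_2)$ vanishes when $Y$ is split, so it is torsion in general, and the first term is zero. By \cite{MP}, Theorem 9.1, the group $K_0(Y)$ is generated by the direct images of line bundles on the tori $Y_{E_1}$, with $E_1/E$ finite. Since $S_1$ is flasque, we have ${\rm Pic}(Y_{E_1}) = H^1(E_1,N) = 0$. Hence $K_0(Y) = \Z$. As ${\rm CH}^2(Y)$ is generated by second Chern classes, it is zero. Therefore $J = 0$.

Consider now the Hochschild--Serre spectral sequence
$$E_2^{p,q} = H^p(E,\Lambda^q N \otimes \Q/\Z(2-q)) \implies H^{p+q}(Y,\Q/\Z(2)).$$
We have $E_2^{2,1} = H^2(E,M)$, and we define $\Phi(E)$ to be the image of $d_2 : E_2^{0,2} \to E_2^{2,1}$. This is the only differential arriving at $(2,1)$.

Over $\overline E$, the class $\gamma_d$ is the canonical element of $\Hom(N,N/dN)$. Hence for $c \in H^2(E,M)$ the class $\theta(c) \in H^3(Y)$ lies in the second step of the filtration, and its image in $E_\infty^{2,1}$ is the class of $\pm c$. Together with $J = 0$, this proves (a).

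The automorphism $-1$ of $Y$ acts on $E_2^{p,q}$ by $(-1)^q$ and commutes with $d_2$, so $2\Phi(E) = 0$. The group $E_2^{0,2}$ is a subgroup of a finite power of $\Q/\Z$, so its quotient modulo $2$ is finite. This proves (b). Finally, $E_2^{0,2}$ does not change when $E$ is replaced by $E'$, which gives (c). \qed

\section{Unramified cohomology and retract rationality}\label{retract}

This section is not used in the sequel. A torsor under $T$ is retract rational if and only if it has a rational point and $T$ is retract rational.

\begin{theo}\label{H3} Let $X$ be a torsor under a torus $T$ over a field $k$ of characteristic $0$. The following are equivalent.

{\rm (a)} We have $X(k) \neq \emptyset$, and $T$ is retract rational.

{\rm (b)} The map $H^3(E) \to H^3_{\rm nr}(E(X)/E)$ is bijective for all field extensions $E/k$.
\end{theo}

\pf Assume (a). The generic fiber of $Q \to T$ is smooth and has a rational point, so $H^3(E(T)) \to H^3(E(Q))$ is injective. Since $Q$ is rational, we have $H^3_{\rm nr}(E(Q)/E) = H^3(E)$, and (b) follows.

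Assume (b). Let us prove that $T$ is retract rational. By Theorem \ref{flasque} (c) this depends only on the lattice, so for this step we may replace $k$ by $k(X)$, and assume that $X = T$. Let $T^c$ be a smooth compactification of $T$. By Theorem \ref{flasque} (b), the $S$-torsor $Q \to T$ extends to $T^c$; let $c \in H^2(T^c,M)$ be a lift of its class. Then $\theta(c)$ defines an element of $H^3_{\rm nr}(E(T)/E)$, where $E = k(Y)$. This element is constant by (b), and it vanishes at the origin, so it is zero. By Proposition \ref{kernel} (a) and (c), the image of $c$ in $H^2(k(T),M)$ comes from some $c_0 \in H^2(k,M)$. It dies over $k(Q)$, which is purely transcendental over $k$; hence $c_0 = 0$. By Lemma \ref{lift} the generic fiber of $Q \to T$ is trivial, and $T$ is retract rational.

We now return to the original field $k$. The group $H^1(k,T)$ injects into $H^2(k,S)$, and by Theorem \ref{flasque} (c) this injects into a product of Brauer groups of finite extensions of $k$. If $X(k) = \emptyset$, we obtain a finite extension $k'/k$ and a nonzero class $\beta \in {\rm Br}(k')$ that dies over $k'(X)$. Then $\beta \cup (\tau) \in H^3(k'(\tau))$ is nonzero and dies over $k'(\tau)(X)$, contradicting (b). \qed

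\section{Arithmetic preliminaries}\label{arith}

From now on $k$ is a field of characteristic $0$, and $F$ is the function field of a smooth, projective, geometrically integral curve over $k((\pi))$. A {\it model} is a regular integral scheme $\cX$, projective and flat over $k[[\pi]]$, with function field $F$. Let $\Omega$ be the set of discrete valuations of $F$ given by the prime divisors of the models. We use the same letter for a prime divisor and its valuation. We denote by $F_v$ the completion of $F$ at $v$, and by $\kappa(v)$ the residue field.

If $P$ is a closed point of $\cX$, let $F_P^h \subset F_P$ be the fraction fields of the henselization and of the completion of $\cO_{\cX,P}$. If $v$ is a prime divisor passing through $P$ and regular at $P$, let $F_{P,v}$ be the completion of $F_P$ at the corresponding prime. It contains $F_v$. If $v$ is horizontal, then the two fields have the same uniformizer and the same residue field, so $F_{P,v} = F_v$.

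Suppose that the reduced closed fiber of $\cX$ has strict normal crossings. Let $\mathcal P$ be a finite set of closed points that contains its singular points and meets all its components. Let $\mathcal U$ be the set of connected components of the complement of $\mathcal P$ in the closed fiber. For $U \in \mathcal U$, with closure $v$, let $\hat R_U$ be the $\pi$-adic completion of the ring of functions regular at all points of $U$, and let $F_U \subset F_v$ be its fraction field. If $P \in \mathcal P$ lies on $v$, we say that $(U,P)$ is a {\it branch}, and we set $F_{U,P} = F_{P,v}$. We need two results from patching; see \cite{HHK}, \S 3, and the proof of \cite{CHHKPS}, Theorem 3.1.

\begin{theo}\label{patching}
{\rm (a)} The field $F$ is the inverse limit of the system formed by the fields $F_U$, $F_P$ and $F_{U,P}$.

{\rm (b)} If $Q$ is a quasi-trivial $F$-torus, then the difference map
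$$\prod_{U \in \mathcal U} Q(F_U) \times \prod_{P \in \mathcal P} Q(F_P) \to \prod_{(U,P)} Q(F_{U,P})$$
is surjective.
\end{theo}

\section{The reciprocity obstruction - statement of results}\label{statement}

Let $T$ be an $F$-torus, let $L$ be its minimal splitting field, and set $G = {\rm Gal}(L/F)$. We keep the notation of \S \ref{alg}; all the tori are split by $L$. Let $X$ be a torsor under $T$, let $X^c$ be a smooth projective compactification of $X$, and set
$$X(\Ad) = \prod_{v \in \Omega} X(F_v),$$
with the product topology.

Let $P$ be a closed point of a model, with local ring $A$, maximal ideal $\mathfrak m$ and residue field $\kappa$. Let $t = (t_1,\dots,t_m)$ be indeterminates, with $m \geq 0$, and let $A(t)$ be the localization of $A[t]$ at $\mathfrak m A[t]$. It is a regular local ring of dimension $2$, with residue field $\kappa(t)$. A {\it test class} of degree $n$ at $P$ is an element
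$$\alpha \in H^n\big(X^c \times_F \Spec(A(t) \otimes_A F)\big).$$
In particular, $\alpha$ defines an unramified class of $X$ over $F(t)$.

Let $v$ be a prime divisor through $P$. We extend $v$ to $F_v(t)$ by the Gauss valuation, and obtain the residue map $\partial_v : H^n(F_v(t)) \to H^{n-1}(\kappa(v)(t))$. Let
$$\partial_P : H^{n-1}(\kappa(v)(t)) \to H^{n-2}(\kappa(t))$$
be the sum, over the points above $P$ of the normalization of $v$, of the residue map followed by the corestriction. For $z = (z_v) \in X(\Ad)$, set
$$\rho_P(\alpha,z) = \sum_{v \ni P} \partial_P \partial_v \big(\alpha(z_v)\big) \in H^{n-2}(\kappa(t)).$$

\begin{lemma}\label{rho} The terms of this sum vanish outside a finite set of $v$ that does not depend on $z$. The function $z \mapsto \rho_P(\alpha,z)$ is locally constant, and it vanishes on $X(F)$.
\end{lemma}

\pf There is a nonzero $g \in A$ such that $X^c$ extends to a projective scheme over $A[1/g]$, and $\alpha$ extends to its base change to $A(t)[1/g]$. If $v(g) = 0$, then $z_v$ extends to a point of this scheme over the valuation ring of $F_v$, and so $\partial_v(\alpha(z_v)) = 0$.

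Let $E$ be the completion of $F_v(t)$. The class $\alpha - \alpha(z_v)$ vanishes on an \'etale neighborhood of $z_v$ in $X_E$ having an $E$-point above $z_v$. By the implicit function theorem, $\alpha$ is constant near $z_v$ in $X(E)$. This gives the second assertion.

Let $z \in X(F)$. By the reciprocity law for the ring $A(t)$ (\cite{K}, Proposition 1.7), the sum of the double residues of $\alpha(z) \in H^n(F(t))$ over all the height one primes of $A(t)$ is zero. Such a prime either comes from a prime divisor $v \ni P$, or is a point of $\Spec(A(t) \otimes_A F)$. In the second case $\alpha(z)$ has no residue there. \qed

\begin{defn}\label{def} We denote by $X(\Ad)^{\rm rec}$ the set of $z \in X(\Ad)$ such that $\rho_P(\alpha,z) = 0$ for all closed points $P$ of all models, and all test classes $\alpha$ at $P$.
\end{defn}

By Lemma \ref{rho}, this set is closed and contains $X(F)$.

\begin{remark} For $m = 0$, these conditions are among those of \cite{CTPS}, \S 2.3. For $m > 0$, they are among the conditions of \cite{CTPS} for $X$ over the function field of the same curve over $k(t)((\pi))$. Indeed, as in the proof of Lemma \ref{rho}, a test class has no residue at the new divisors through $P$.
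\end{remark}

\begin{theo}\label{main}
{\rm (a)} If $k$ is algebraically closed, or a finite extension of $\Q_p$, or if $G$ has odd order, then $X(F)$ is dense in $X(\Ad)^{\rm rec}$.

{\rm (b)} If $z \in X(\Ad)^{\rm rec}$, then $2z$ lies in the closure of $(2X)(F)$ in $(2X)(\Ad)$.

{\rm (c)} The classes in $H^1(F,T)$ of the torsors $X$ such that $X(\Ad)^{\rm rec} \neq \emptyset$ are finite in number, and are killed by $2$.
\end{theo}

The proof is given in \S \ref{proofs}. It only uses test classes of degree at most $7$, with $m \leq {\rm rank}(N) + 2$. If $k$ is algebraically closed it only uses $n = 3$ and $m = 1$, and if $k$ is $p$-adic it only uses $n = 5$ and $m = 1$.

\section{Local invariants}\label{local}

An {\it adapted pair} $(\cX,\Delta)$ consists of a model $\cX$ and a strict normal crossings divisor $\Delta$ that contains the closed fiber and the branch locus of $L/F$. The singular points of $\Delta$ are called {\it nodes}. By the resolution of singularities for surfaces, every finite subset of $\Omega$ consists of components of $\Delta$ for some adapted pair.

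Fix an adapted pair and a closed point $P$, with local ring $A$ and residue field $\kappa$. Choose regular parameters $x,y$ of $A$ such that $\Delta$ is contained in $\{xy = 0\}$ near $P$. We also denote by $x$ and $y$ the corresponding elements of $\Omega$. The henselization $A^h$ contains a unique copy of $\kappa$ over $k$. Set
$$B = \kappa[x^{\pm 1},y^{\pm 1}] \subset A^h[1/xy].$$
By Abhyankar's lemma (\cite{SGA}, XIII, 5.3), there are an integer $e$ and a finite Galois extension $\kappa'/\kappa$ containing $\mu_e$ such that $L$ embeds in $F_P^h \otimes_B B'$, where
$$B' = \kappa'[x^{\pm 1/e},y^{\pm 1/e}].$$
Set $\Gamma = {\rm Gal}(B'/B)$. We obtain a homomorphism $\Gamma \to G$. Hence every $F$-torus split by $L$ determines a $B$-torus split by $B'$, and the two agree over $F_P^h$. We denote them by the same letter. Flasque tori give flasque tori.

\begin{lemma}\label{loop} Let $T'$ be an $F$-torus split by $L$. The maps
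$$H^1(B,T') \to H^1(A^h[1/xy],T') \to H^1(F_{P,x},T')$$
are bijective, and the same holds with $F_{P,y}$ in place of $F_{P,x}$.
\end{lemma}

\pf Let $C$ be one of the three rings, and set $C' = C \otimes_B B'$. Then $C'$ is $B'$, or a localization of the henselian regular local ring $(A^h \otimes_\kappa \kappa')[x^{1/e},y^{1/e}]$, or the field $\kappa'((y^{1/e}))((x^{1/e}))$. In each case ${\rm Pic}(C') = 0$, so
$$H^1(C,T') = H^1(\Gamma,N' \otimes C'^{\times}),$$
where $N'$ is the cocharacter lattice of $T'$. In each case $C'^{\times}/B'^{\times}$ is uniquely divisible, by Hensel's lemma. The lemma follows. \qed

\begin{lemma}\label{point} If $X(\Ad) \neq \emptyset$, then $X(F_P^h) \neq \emptyset$.
\end{lemma}

\pf The torus $T$ extends to the Dedekind ring $A[1/xy]$. The torsor $X$ extends outside finitely many maximal ideals of this ring, and it is trivial over the completions of $F$ at these ideals. Gluing with trivial torsors, we extend it to $A[1/xy]$. Its class in $H^1(A^h[1/xy],T)$ dies over $F_{P,x}$, because this field contains $F_x$. Hence it is zero, by Lemma \ref{loop}. \qed

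\medskip
Let $z \in X(\Ad)$, and choose $o \in X(F_P^h)$. By Lemma \ref{loop}, the classes
$$\delta(z_x - o) \in H^1(F_{P,x},S) \quad {\rm and} \quad \delta(z_y - o) \in H^1(F_{P,y},S)$$
come from unique elements $\xi_x$ and $\xi_y$ of $H^1(B,S)$. Set
$$\xi_P(z) = \xi_x - \xi_y \in H^1(B,S).$$
By Theorem \ref{flasque} (b) and Lemma \ref{loop}, the map $H^1(B,S) \to H^1(F_P^h,S)$ is surjective. Hence changing $o$ adds the same element to $\xi_x$ and to $\xi_y$, and $\xi_P(z)$ does not depend on $o$. If $X'$ is another torsor and $z' \in X'(\Ad)$, then the family $z - z'$ of local points of $X - X'$ satisfies $\xi_P(z - z') = \xi_P(z) - \xi_P(z')$. Similarly, $\xi_P(2z) = 2\xi_P(z)$.

\begin{prop}\label{approx} Let $z \in X(\Ad)$, and suppose that $\xi_P(z) = 0$ for all nodes $P$ of $\Delta$. Then $X(F) \neq \emptyset$, and $(z_v)_{v \subset \Delta}$ lies in the closure of $X(F)$ in $\prod_{v \subset \Delta} X(F_v)$.
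\end{prop}

\pf Let $v$ be a component of the closed fiber. The image of $Q(F_v)$ is open in $T(F_v)$, and the points of $X$ over the henselization of $F$ at $v$ are dense in $X(F_v)$. So there is such a point $z'_v$ with $\delta(z'_v - z_v) = 0$. It is defined over the function field of an \'etale $\cX$-scheme having a section over a dense affine open subset $U$ of $v$. By Hensel's lemma this section lifts to $\hat R_U$, hence $z'_v \in X(F_U)$.

Shrinking these open sets, we find $\mathcal P$ and $\mathcal U$ as in \S \ref{arith}, with $\mathcal P$ containing the nodes of $\Delta$, and points $z_U \in X(F_U)$ such that $\delta(z_U - z_v) = 0$, where $v$ is the closure of $U$.

Let $P \in \mathcal P$, and let $o \in X(F_P^h)$. The classes $\delta(z_v - o)$, for the components $v$ of $\Delta$ through $P$, come from a single element of $H^1(B,S)$. This is clear if there is one such component, and it is the hypothesis if there are two. Since $\delta$ is surjective over $F_P^h$, there is $z_P \in X(F_P^h)$ such that $\delta(z_v - z_P) = 0$ in $H^1(F_{P,v},S)$ for these $v$.

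For each branch $(U,P)$, the element $z_U - z_P$ is therefore in the image of $Q(F_{U,P})$. By Theorem \ref{patching} (b), we may translate the points $z_U$ and $z_P$ by elements of $Q(F_U)$ and $Q(F_P)$ so that they agree at all branches. By Theorem \ref{patching} (a), they then come from a point $a \in X(F)$. We have $\delta(z_v - a) = 0$ in $H^1(F_v,S)$ for every component $v$ of $\Delta$. For vertical $v$ this follows from the choice of $z_U$. For horizontal $v$ it follows from the choice of $z_P$, where $P$ is the closed point of $v$, since $F_{P,v} = F_v$.

Thus $z_v - a$ is the image of some $q_v \in Q(F_v)$. As $Q$ is an open subset of an affine space, we can approximate the $q_v$ simultaneously by $q \in Q(F)$. The translate of $a$ by $q$ is then close to $z_v$ for all $v \subset \Delta$. \qed

\section{Detecting the local invariants}\label{detect}

We keep the notation of \S \ref{local}. If $E$ is a field, every $\beta \in H^n(E[x^{\pm 1},y^{\pm 1}])$ can be written in a unique way as
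$$\beta = b_0 + b_1 \cup (x) + b_2 \cup (y) + b_3 \cup (x) \cup (y),$$
where the $b_i$ are cohomology classes of $E$. Let $r(\beta) \in H^{n-2}(E)$ be obtained by taking the residue at $x = 0$, and then the residue at $y = 0$. We have $r(\beta) = \pm b_3$, and taking the residues in the other order gives $-r(\beta)$.

If $k$ is algebraically closed or $p$-adic, set $\Phi_P = 0$. Otherwise, let $\Phi_P$ be the group of $\xi \in H^1(B,S)$ whose image in $H^1(\kappa(x,y),S)$ has its lift in $\Phi(\kappa(x,y))$. By Lemma \ref{loop}, the group $H^1(B,S)$ injects into $H^1(\kappa(x,y),S)$. By Lemma \ref{lift} and Proposition \ref{kernel}, the group $\Phi_P$ is therefore finite and killed by $2$. It is zero if $G$ has odd order, since $H^1(B,S) = H^1(F_{P,x},S)$ is killed by $|G|$.

\begin{prop}\label{Theta} Let $\xi \in H^1(B,S)$ with $\xi \notin \Phi_P$, and let $c \in H^2(B,M)$ be a lift of $\xi$. There exist indeterminates $t$, an integer $n \leq 6$, and homomorphisms
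$$\Theta : H^2(Z,M) \to H^n(Z \otimes_\kappa \kappa(t)),$$
functorial in the $B$-scheme $Z$, such that $r(\Theta(c)) \neq 0$ in $H^{n-2}(\kappa(t))$.
\end{prop}

\pf Suppose first that $k$ is algebraically closed or $p$-adic, and set $n = 2$ or $n = 4$ accordingly. The scheme $\Spec(B)$ and the field $E = \kappa((y))((x))$ have the same fundamental group, and the same cohomology with locally constant torsion coefficients. In particular $c \neq 0$, by Lemmas \ref{lift} and \ref{loop}. The map $r : H^n(B) \to H^{n-2}(\kappa) \simeq \Q/\Z$ is an isomorphism. For each $d$, the cup product
$$H^2(B,M[d]) \times H^{n-2}\big(B,\Hom(M[d],\Q/\Z(n-1))\big) \to H^n(B)$$
is a perfect pairing of finite groups. This is Poincar\'e duality for $\hat \Z^2$ in the first case, and duality for the higher local field $E$ in the second (\cite{Mi}, I, 2.17). Passing to the limit, we find a compatible family $\eta = (\eta_d)$ of elements of the second factors such that $c \cup \eta \neq 0$. We take for $\Theta$ the cup product with $\eta$, and no indeterminates.

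\medskip
We now treat the general case. The torus $Y$ of \S \ref{pairing} is defined over $B$. By Proposition \ref{kernel} (a), the class $\theta(c) \in H^3(Y)$ is nonzero in the function field of $Y$. The coordinate ring of $Y$ is
$$\big(\kappa'[N][x^{\pm 1/e},y^{\pm 1/e}]\big)^\Gamma.$$
Let $\kappa'(N)$ be the fraction field of $\kappa'[N]$. Inverting the nonzero elements of $\kappa'[N]^\Gamma$, we obtain the ring
$$\cB = \big(\kappa'(N)[x^{\pm 1/e},y^{\pm 1/e}]\big)^\Gamma.$$
The group $\Gamma$ multiplies $x^{1/e}$ and $y^{1/e}$ by roots of unity, so $\cB$ is graded by the exponents of $x$ and $y$. Its nonzero homogeneous elements are invertible. Its part of degree zero is the field $\ell = \kappa'(N)^\Gamma$, which is finitely generated over $\kappa$. The degrees that occur form a lattice containing $\Z^2$ with finite index. Choosing a suitable basis of this lattice, we can write
$$\cB = \ell[x'^{\pm 1},y'^{\pm 1}], \qquad y \in \ell^\times y'^{\,i}, \qquad x \in \ell^\times x'^{\,j} y'^{\,h},$$
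where $i,j,h$ are integers and $i,j > 0$. Let $r'$ be the double residue with respect to $x'$ and $y'$.

The class $\theta(c)$ is nonzero in $H^3(\cB)$. Write it as
$$b_0 + b_1 \cup (x') + b_2 \cup (y') + b_3 \cup (x') \cup (y').$$
Set $u = 1$ if $b_3 \neq 0$; otherwise set $u = (y')$ if $b_1 \neq 0$; otherwise set $u = (x')$ if $b_2 \neq 0$; and in the remaining case set $u = (x') \cup (y')$. Then $b = r'(\theta(c) \cup u)$ is a nonzero cohomology class of $\ell$.

Choose a transcendence basis $t'$ of $\ell/\kappa$, and a primitive element $a$ of $\ell/\kappa(t')$. Let $s$ be a new indeterminate, and set $t = (t',s)$. The ring $\cB_s = \ell(s)[x'^{\pm 1},y'^{\pm 1}]$ is finite \'etale over $B \otimes_\kappa \kappa(t)$. For a $B$-scheme $Z$ and $c' \in H^2(Z,M)$, we restrict $\theta(c')$ to $Z \otimes_B \cB_s$, and we set
$$\Theta(c') = \cores\big(\theta(c') \cup u \cup (s - a)\big),$$
the corestriction being taken down to $Z \otimes_\kappa \kappa(t)$. This is functorial in $Z$, and the degree is at most $6$.

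The only valuation of $\ell(s)(x',y')$ above the $x$-adic valuation of $\kappa(t)(x,y)$ is the $x'$-adic one. The only valuation of $\ell(s)(y')$ above the $y$-adic valuation of $\kappa(t)(y)$ is the $y'$-adic one. Since residues commute with corestrictions, we get
$$r(\Theta(c)) = \pm \, \cores_{\ell(s)/\kappa(t')(s)}\big(b \cup (s - a)\big).$$
The minimal polynomial of $a$ defines a valuation of $\kappa(t')(s)$ with residue field $\ell$. The residue of the right hand side at this valuation is $\pm b$. Hence $r(\Theta(c)) \neq 0$. \qed

\section{The reciprocity obstruction - proofs}\label{proofs}

We keep the notation of \S \ref{local}. Let $t$ be a family of indeterminates, and let $\tau$ be one more. Let
$$\cA = \kappa(t,\tau)[[x,y]]$$
be the completion of $A(t,\tau)$, and let $\cF$ be its fraction field. Then $\cF$ is an algebra over $F_P^h \otimes_\kappa \kappa(t) = F_P^h \otimes_k k(t)$.

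\begin{lemma}\label{global} Let $\alpha_0 \in H^n\big(X^c \times_F \Spec(F_P^h \otimes_k k(t))\big)$. There is a test class $\alpha$ of degree $n+1$ at $P$, in the indeterminates $(t,\tau)$, such that
$$\alpha = \alpha_0 \cup (\tau) \quad {\it in} \quad H^{n+1}(X^c_{\cF}).$$
\end{lemma}

\pf The field $F_P^h$ is algebraic over $F$. Hence $\alpha_0$ comes from a class $\alpha_1$ on $X^c \times_F \Spec(F_1 \otimes_k k(t))$, for some finite subextension $F_1/F$. Let $A_1$ be the integral closure of $A$ in $F_1$. It is a semilocal ring contained in $A^h$. Let $\mathfrak n_0,\dots,\mathfrak n_q$ be its maximal ideals, $\mathfrak n_0$ being the one below the maximal ideal of $A^h$. The henselization of $A_1$ at $\mathfrak n_0$ is a domain, is finite over $A^h$, and has an $A^h$-homomorphism to $A^h$. Hence it is equal to $A^h$.

Choose $\epsilon \in A_1$ congruent to $1$ modulo $\mathfrak n_0$, and to $0$ modulo $\mathfrak n_i$ for $i > 0$. Set
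$$f = 1 + \epsilon(\tau - 1).$$
This element is nonzero modulo every maximal ideal of $A_1 \otimes_A A(t,\tau)$, so it is a unit of this ring. Since $k(t) \subset A(t,\tau)$, the class $\alpha_1 \cup (f)$ is defined over $F_1 \otimes_A A(t,\tau)$. Therefore
$$\alpha = \cores_{F_1/F}\big(\alpha_1 \cup (f)\big)$$
is a test class at $P$.

The ring $A_1 \otimes_A \cA$ is a product of complete local rings $\cA_0,\dots,\cA_q$, indexed by the $\mathfrak n_i$, and $\cA_0 = \cA$. Over $\cF$, the class $\alpha$ is the sum of the corestrictions of $\alpha_1 \cup (f)$ from the algebras $\cA_i \otimes_{\cA} \cF$. If $i > 0$, then $f$ is congruent to $1$ modulo the maximal ideal of $\cA_i$. It is then a $d$-th power for every $d$, and the corresponding term is zero. In $\cA_0$, the same holds for $f/\tau$. Hence the remaining term is $\alpha_0 \cup (\tau)$. \qed

\begin{prop}\label{key} If $z \in X(\Ad)^{\rm rec}$, then $\xi_P(z) \in \Phi_P$.
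\end{prop}

\pf Choose $o \in X(F_P^h)$, let $\xi_x,\xi_y \in H^1(B,S)$ be as in \S \ref{local}, and let $c_x,c_y \in H^2(B,M)$ be lifts of these classes. Suppose that $\xi_P(z) \notin \Phi_P$. By Proposition \ref{Theta}, there are $t$ and $\Theta$ such that
$$r(\Theta(c_x - c_y)) \neq 0.$$

Pulling back $Q \to T$ by the map $w \mapsto w - o$, we obtain an $S$-torsor on $X_{F_P^h}$. By Theorem \ref{flasque} (b), it extends to $X^c_{F_P^h}$. Let $c \in H^2(X^c_{F_P^h},M)$ be a lift of the class of such an extension, and set $\alpha_0 = \Theta(c)$. If $E$ is a field containing $\cF$ and $w \in X(E)$, then $c(w)$ is the unique lift of $\delta(w - o)$, and $\alpha_0(w)$ is the image of $\Theta(c(w))$ in $H^n(E)$.

Let $\alpha$ be the test class given by Lemma \ref{global}, and let us compute $\rho_P(\alpha,z)$. Let $v$ be a prime divisor through $P$. Since $A(t,\tau)$ is excellent, the height one primes $\fp$ of $\cA$ above $v$ have ramification index one. They correspond to the points above $P$ of the normalization of $v$, and their residue fields are the corresponding completions of $\kappa(v)(t)$. Let $\cF_\fp$ be the completion of $\cF$ at $\fp$, and let $\cO_\fp$ be its valuation ring. Regarding $z_v$ as a point of $X(\cF_\fp)$, we therefore have
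$$\rho_P(\alpha,z) = \sum_{v \ni P} \ \sum_{\fp \mid v} \partial_P \partial_\fp \big(\alpha_0(z_v) \cup (\tau)\big).$$

Suppose that $xy \notin \fp$. Then $\cO_\fp$ is a $B$-algebra. By Theorem \ref{flasque} (b), the class $\delta(z_v - o)$ comes from $H^1(\cO_\fp,S)$, and by Lemma \ref{lift} its lift comes from $H^2(\cO_\fp,M)$. As $\Theta$ is functorial and $\kappa(t,\tau) \subset \cO_\fp$, the class $\alpha_0(z_v) \cup (\tau)$ comes from $H^{n+1}(\cO_\fp)$. Its residue is zero.

Suppose that $\fp = (x)$. Then $\cF_\fp$ contains $F_{P,x}$, so $\delta(z_x - o)$ is the image of $\xi_x$, and $\alpha_0(z_x)$ is the image of $\Theta(c_x)$. In the same way, for $\fp = (y)$ the class $\alpha_0(z_y)$ is the image of $\Theta(c_y)$. In these two terms the residues are taken in opposite orders. Hence
$$\rho_P(\alpha,z) = \pm \, r(\Theta(c_x - c_y)) \cup (\tau).$$
This class of $\kappa(t)(\tau)$ has a nonzero residue at $\tau = 0$. This contradicts the hypothesis $z \in X(\Ad)^{\rm rec}$. \qed

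\medskip
\noindent
{\bf Proof of Theorem \ref{main}.} Let $z \in X(\Ad)^{\rm rec}$, and let $\Sigma$ be a finite subset of $\Omega$. Choose an adapted pair $(\cX,\Delta)$ such that the elements of $\Sigma$ are components of $\Delta$. By Proposition \ref{key}, we have $\xi_P(z) \in \Phi_P$ for every node $P$.

Under the hypotheses of (a), all the groups $\Phi_P$ are zero. By Proposition \ref{approx}, there are points of $X(F)$ arbitrarily close to $z_v$ for all $v \in \Sigma$. This proves (a).

In general $\Phi_P$ is killed by $2$, hence $\xi_P(2z) = 0$ for every node $P$. Applying Proposition \ref{approx} to $2X$ and $2z$, we obtain (b). In particular, $2X$ is trivial.

It remains to prove the finiteness in (c). Fix one adapted pair; it depends on $T$ only. To a torsor $X$ and a family $z \in X(\Ad)^{\rm rec}$ we attach the element $(\xi_P(z))$ of the finite group $\prod_P \Phi_P$, where $P$ runs over the nodes. If $(X,z)$ and $(X',z')$ give the same element, then Proposition \ref{approx} applies to $X - X'$ and $z - z'$, and shows that $X \simeq X'$. Hence there are at most $\prod_P |\Phi_P|$ such classes. \qed

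\section{Some consequences for norm equations}\label{norms}

Let $E$ be an \'etale $F$-algebra of finite rank, let $a \in F^\times$, and let $X$ be the variety given by the equation
$${\rm N}_{E/F}(w) = a.$$
It is a torsor under the torus $R^{(1)}_{E/F}({\bf G}_m)$. Theorem \ref{main} (a) gives the following criterion, with no hypothesis on the number of factors of $E$, or on their ramification.

\begin{coro}\label{normcoro} Suppose that $k$ is algebraically closed or $p$-adic, or that $E$ is split by a Galois extension of odd degree. Then $a$ is a norm from $E$ if and only if $X(\Ad)^{\rm rec} \neq \emptyset$.
\end{coro}

In \cite{BP}, \S 13, the residue field is ${\bf C}$, and $E = L_1 \times L_2$ is a product of two linearly disjoint bicyclic extensions, constructed in \cite{Su}. For a suitable $a$, the variety $X$ has points over all the fields $F_v$ but not over $F$. Bayer-Fluckiger and Parimala show that all classes in ${\rm Br}(X^c)$ are constant, and conclude that the obstruction of \cite{CTPS} vanishes. By Corollary \ref{normcoro} and its proof, for every $z \in X(\Ad)$ there are nevertheless a closed point $P$ of a model and a class
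$$\alpha \in H^3\big(X^c_{F(\tau)},\Q/\Z(2)\big)$$
for which $z$ violates the reciprocity law at $P$.

\end{document}
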